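\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newtheorem*{theoremA}{Theorem \ref{main}}
\newtheorem*{theoremB}{Theorem \ref{baer}}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\fproj}{R\text{-}\mathrm{proj}}
\newcommand{\fmod}{R\text{-}\mathrm{mod}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
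\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cind}{cind}
\DeclareMathOperator{\Syz}{Syz}

\title{Pure chains, projective modules and coindependent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill proved that the union of a countable pure chain of free abelian groups is free. We determine the rings over which the corresponding statement for projective modules, Condition (P) of Braun and Trlifaj, is true.

We show that Condition (P) holds for left modules if and only if every coindependent family of finitely generated right ideals is countable. For a commutative ring this says that there is no uncountable family of pairwise comaximal proper finitely generated ideals. We also characterize the rings satisfying the version for pure-projective modules. These include all semilocal rings.

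The positive results come from a decomposition of pure embeddings into independent pieces whose size is controlled by coindependent families. The same decomposition gives a Baer-like criterion, with the optimal cardinal for every ring, for pure embeddings between projective modules.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 16D40, 13C10. Secondary: 03C60, 16D70, 16E10, 20K20.}}

\tableofcontents

\section{Introduction}

Large modules are often given as unions of chains of smaller ones, and criteria for such a union to be free or projective are basic tools of abelian group theory and of set-theoretic module theory. Recall that a chain of modules $M_0\subseteq M_1\subseteq\cdots$ is \emph{pure} if, for each $n$, every finite system of linear equations with constants in $M_n$ that is solvable in $M_{n+1}$ is already solvable in $M_n$.

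The prototype of these criteria is \emph{Hill's Theorem} \cite{hill}: the union of a countable pure chain of free abelian groups is free. For countable groups this goes back to Pontryagin \cite{pon}. The point of Hill's Theorem is that the groups may have any cardinality. Following Braun and Trlifaj \cite{bt}, we say that a ring $R$ satisfies \emph{Condition (P)} if the union of every countable pure chain of projective left $R$-modules is projective.

Mac\'{\i}as-D\'{\i}az \cite{md} proved Condition (P) for Pr\"ufer domains with countably many maximal ideals; related results on chains appear in \cite{fm} and \cite{fr}. Braun and Trlifaj, who use the condition in the study of almost projective modules, proved it for all countable rings. They also showed that it fails for Pr\"ufer domains of finite character with uncountably many maximal ideals, such as $k[x]$ for an uncountable field $k$. This leaves open the problem of which rings satisfy Condition (P). As far as we know, no characterization was available even for Pr\"ufer domains.

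Our main result solves the problem for all rings. A family $(K_\alpha)_{\alpha\in\Lambda}$ of proper right ideals is \emph{coindependent} if the canonical map $R\to\bigoplus_{\alpha\in Z}R/K_\alpha$ is onto for every finite $Z\subseteq\Lambda$.

\begin{theoremA}
For every ring $R$ the conditions below are equivalent.
\begin{enumerate}
\item $R$ satisfies Condition (P).
\item Every coindependent family of finitely generated right ideals of $R$ is countable.
\item Every flat module of projective dimension at most one is filtered by countably presented flat modules.
\item For every $d<\omega$, the union of a countable pure chain of modules of projective dimension at most $d$ has projective dimension at most $d$.
\end{enumerate}
\end{theoremA}

For a commutative ring, (2) says that every family of pairwise comaximal proper finitely generated ideals is countable. So the theorem contains the results on Condition (P) quoted above. It also shows that a commutative noetherian ring satisfies Condition (P) exactly when it has countably many maximal ideals, and that a von Neumann regular ring does so exactly when it contains no uncountable direct sum of nonzero left ideals. The condition is not left-right symmetric (see Example \ref{examples}).

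The positive half of the proof uses independence of squares of pure embeddings, in the sense of \cite{lrv}. Mazari-Armida and Rosick\'y \cite[4.6, 4.8]{mr} decompose embeddings into independent pieces and deduce a Baer-like criterion with the bound $\card(R)+\aleph_0$. To treat countable chains over an uncountable ring we need countably generated pieces, and these do not always exist. We show that for embeddings between projective modules the right bound is $\cind(R)$, the least infinite cardinal bounding the sizes of the families in (2) (see Lemmas \ref{local} and \ref{deco}). Once the pieces are countably generated, Pontryagin's argument applies to each of them. For the negative half, we label the edges of the complete bipartite graph $K_{\omega,\omega_1}$ by an uncountable coindependent family and read the result as a presentation of a module (see Lemma \ref{counter}).

Our second result says that the bound $\cind(R)$ is optimal for every ring.

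\begin{theoremB}
For every ring $R$ and every infinite cardinal $\kappa$ the conditions below are equivalent.
\begin{enumerate}
\item $\cind(R)\le\kappa$.
\item Every flat module of projective dimension at most one is filtered by $\kappa$-presented flat modules of projective dimension at most one.
\item Every module that is injective with respect to the pure embeddings between free modules of rank at most $\kappa$ is injective with respect to all pure embeddings between projective modules.
\end{enumerate}
\end{theoremB}

The closest earlier result that we know is due to Hrbek, Positselski and Sl\'avik \cite[\S 3]{hps}. They filter all flat modules over a commutative noetherian ring, with a bound given by the size of the spectrum. Theorem \ref{baer} concerns fewer modules, but it applies to arbitrary rings and has a converse.

Our arguments work for any class of finitely presented modules in place of the finitely generated projective ones. Hence we also characterize the rings over which unions of countable pure chains of pure-projective modules are pure-projective (see Theorem \ref{general}). This property was proved for countable rings in \cite{bt}. We obtain it for all semilocal rings, and we show that it is equivalent to Condition (P) for commutative coherent rings but not for all commutative rings. Finally, when $\cind(R)\le\aleph_n$ we lower by one Osofsky's bound \cite{os} on the projective dimension of a directed union of $\aleph_n$ submodules, provided that the submodules are pure (see Theorem \ref{dim}).

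Section 2 fixes the framework and introduces coindependent families. Section 3 constructs the decomposition into independent pieces. Section 4 derives the Baer-like criterion. Section 5 proves the characterization of Condition (P) and works it out for several classes of rings.

\section{Basic results and preliminaries}

This section collects what we need about purity and filtrations, and defines the cardinal invariant that governs the rest of the paper.

\subsection{Main framework}
Throughout, $R$ is an associative ring with identity, \emph{module} means left $R$-module, and $\kappa$ is an infinite cardinal. Maps are written to the left of their arguments. A module is \emph{$\kappa$-presented} if it can be given by at most $\kappa$ generators and at most $\kappa$ relations. It is \emph{pure-projective} if it is a direct summand of a direct sum of finitely presented modules. A map \emph{splits} if it has a left inverse.

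The following properties of purity are standard (see for example \cite[Chapter 2]{gt} and \cite[Chapter 2]{prest}). We often use them without reference.

\begin{fact}\label{purity}\
\begin{enumerate}
\item The pure-exact sequences are the direct limits of split exact sequences. Pure embeddings are closed under composition, direct sums and direct limits.
\item If $hf$ is a pure embedding, then so is $f$.
\item Let $A\subseteq B\subseteq C$. If $B$ is pure in $C$, then $B/A$ is pure in $C/A$. The converse holds if $A$ is pure in $C$.
\item A pure embedding with pure-projective cokernel splits.
\item An embedding with flat cokernel is pure, and a flat module modulo a pure submodule is flat.
\end{enumerate}
\end{fact}

The next assumption is in force for the rest of the paper.

\begin{hypothesis}\label{hyp}
$\cS$ is a nonempty class of finitely presented modules closed under isomorphisms, finite direct sums and direct summands.
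\end{hypothesis}

An \emph{$\cS$-sum} is a module $A$ together with a decomposition $A=\bigoplus_{i\in I}A_i$ where every $A_i$ is in $\cS$. The class of direct summands of $\cS$-sums is denoted by $\Add\cS$.

\begin{example}\
\begin{enumerate}
\item If $\cS=\fproj$, the class of finitely generated projective modules, then $\Add\cS$ is the class of projective modules.
\item If $\cS=\fmod$, the class of all finitely presented modules, then $\Add\cS$ is the class of pure-projective modules.
\end{enumerate}
\end{example}

\begin{nota}
Given an $\cS$-sum $A=\bigoplus_{i\in I}A_i$ and a set $Z$, we write $A(Z)=\bigoplus_{i\in I\cap Z}A_i$, and $\pi_Z$ is the projection of $A$ onto $A(Z)$.
\end{nota}

Purity of a map between $\cS$-sums can be checked on finite subsums.

\begin{lemma}\label{finite}
Let $f:A=\bigoplus_{i\in I}A_i\to B=\bigoplus_{j\in J}B_j$ be a homomorphism between $\cS$-sums. Then $f$ is a pure embedding if and only if $f\rest A(I')$ splits for every finite $I'\subseteq I$.
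\end{lemma}
\begin{proof}
If these restrictions split, then $f$ is a direct limit of pure embeddings. Conversely, let $f$ be a pure embedding and let $I'$ be finite. There is a finite $J'\subseteq J$ with $f[A(I')]\subseteq B(J')$. The map $A(I')\to B(J')$ is a pure embedding with finitely presented cokernel, so it has a left inverse $r$. Then $r\pi_{J'}$ is a left inverse of $f\rest A(I')$.
\end{proof}

\begin{remark}[Eilenberg's swindle]\label{swindle}
If $P$ is a direct summand of $W$, then $P\oplus W^{(\omega)}\cong W^{(\omega)}$. Hence for every set of modules in $\Add\cS$ there is an $\cS$-sum $L$ such that $P\oplus L\cong L$ for all $P$ in the set.
\end{remark}

\subsection{Filtrations}
Let $\cC$ be a class of modules. A module $M$ is \emph{filtered} by $\cC$ if there is an increasing continuous chain of submodules $(M_\xi)_{\xi\le\tau}$ with $M_0=0$ and $M_\tau=M$ such that each $M_{\xi+1}/M_\xi$ is isomorphic to a member of $\cC$. A module filtered by flat modules is flat. We write $\cC^\perp$ for the class of all $C$ such that $\Ext^1(N,C)=0$ for every $N\in\cC$.

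\begin{fact}\label{filt}\
\begin{enumerate}
\item (Eklof \cite[6.2]{gt}) If $M$ is filtered by $\cC$ and $C\in\cC^\perp$, then $\Ext^1(M,C)=0$.
\item (Auslander \cite{aus}) If $M$ is filtered by modules of projective dimension at most $n$, then $\pd M\le n$.
\item (Eklof--Trlifaj \cite[6.14]{gt}) Let $\cC$ be a set of modules containing $R$. If $\Ext^1(N,C)=0$ for all $C\in\cC^\perp$, then $N$ is a direct summand of a module filtered by $\cC$.
\item (Part of the Hill Lemma \cite[7.10]{gt}) Let $\cC$ be a set of $\kappa$-presented modules and let $T$ be filtered by $\cC$. Every element of $T$ lies in a $\kappa$-presented submodule $T'$ such that $T/T'$ is filtered by $\cC$.
\end{enumerate}
\end{fact}

\subsection{Coindependent families}
The following notion comes from the theory of dual Goldie dimension \cite{var}.

\begin{defin}
A family $(K_\alpha)_{\alpha\in\Lambda}$ of submodules of a module $N$ is \emph{coindependent} if every $K_\alpha$ is proper and the canonical map $N\to\bigoplus_{\alpha\in Z}N/K_\alpha$ is onto for every finite $Z\subseteq\Lambda$.
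\end{defin}

For proper one-sided ideals of a ring, coindependence means that whenever $Z\subseteq\Lambda$ is finite and $\alpha\in Z$, there is an element $e$ such that
\begin{equation}\label{crt}
1-e\in K_\alpha\qquad\text{and}\qquad e\in K_\beta\ \text{ for all }\beta\in Z\setminus\{\alpha\}.
\end{equation}

For a homomorphism $g:F\to E$, let
\[L(g)=\{hg: h\in\Hom(E,F)\}.\]
This is a left ideal of $\End(F)$, and it is proper if and only if $g$ does not split.

\begin{defin}
Let $F\in\cS$. A \emph{coindependent family on $F$} is a family of homomorphisms $(g_\alpha:F\to E_\alpha)_{\alpha\in\Lambda}$ with $E_\alpha\in\cS$ such that the left ideals $L(g_\alpha)$ of $\End(F)$ are coindependent.

We denote by $\cind(\cS)$ the least infinite cardinal $\kappa$ such that every coindependent family on a member of $\cS$ has size at most $\kappa$. We write $\cind(R)$ for $\cind(\fproj)$.
\end{defin}

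\begin{remark}\label{bound}
The ideals in a coindependent family are distinct, and up to isomorphism there are at most $\card(R)+\aleph_0$ homomorphisms between finitely presented modules. Hence $\cind(\cS)\le\card(R)+\aleph_0$.
\end{remark}

Coindependent families correspond to pure embeddings of a special shape.

\begin{lemma}\label{star}
Let $F\in\cS$.
\begin{enumerate}
\item Let $(g_\alpha:F\to E_\alpha)_{\alpha\in\Lambda}$ be a coindependent family on $F$ and let $Z\subseteq\Lambda$. The map
\[\gamma_Z:F^{(Z)}\to F\oplus\bigoplus_{\alpha\in Z}E_\alpha\]
that sends an element $x$ of the $\alpha$-th copy of $F$ to $(x,g_\alpha(x))\in F\oplus E_\alpha$ is a pure embedding. It splits if $Z$ is finite.
\item For $\alpha\in\Lambda$, let $v_\alpha:X_\alpha\to F$ and $u_\alpha:X_\alpha\to Y_\alpha$ be homomorphisms with $X_\alpha,Y_\alpha\in\cS$. Assume that no $u_\alpha$ splits and that the map
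\[\bigoplus_{\alpha\in\Lambda}X_\alpha\to F\oplus\bigoplus_{\alpha\in\Lambda}Y_\alpha\]
that sends $x\in X_\alpha$ to $(v_\alpha(x),u_\alpha(x))\in F\oplus Y_\alpha$ is a pure embedding. Then there is a coindependent family on $F$ indexed by $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Below, $\delta_{\alpha\beta}$ is an identity map if $\alpha=\beta$ and a zero map otherwise.

(1) By Lemma \ref{finite} we may assume that $Z$ is finite. By \eqref{crt} there are $e_\alpha\in\End(F)$ and $h_{\alpha\beta}:E_\beta\to F$ such that $e_\alpha+h_{\alpha\beta}g_\beta=\delta_{\alpha\beta}$ for all $\alpha,\beta\in Z$. These maps are the entries of a left inverse of $\gamma_Z$.

(2) For each finite $Z\subseteq\Lambda$, Lemma \ref{finite} gives maps $\rho_\alpha:F\to X_\alpha$ and $\sigma_{\alpha\beta}:Y_\beta\to X_\alpha$, depending on $Z$, such that
\begin{equation}\label{retr}
\rho_\alpha v_\beta+\sigma_{\alpha\beta}u_\beta=\delta_{\alpha\beta}\qquad(\alpha,\beta\in Z).
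\end{equation}
In particular $(v_\alpha,u_\alpha):X_\alpha\to F\oplus Y_\alpha$ splits, so its cokernel $E_\alpha$ is in $\cS$. Let $g_\alpha:F\to E_\alpha$ be the canonical map. An endomorphism $s$ of $F$ lies in $L(g_\alpha)$ if and only if $sv_\alpha$ factors through $u_\alpha$.

Suppose that $1\in L(g_\alpha)$. Then $v_\alpha=tu_\alpha$ for some $t$, and \eqref{retr} gives $(\rho_\alpha t+\sigma_{\alpha\alpha})u_\alpha=1$. This is impossible, so $L(g_\alpha)$ is proper.

Given a finite $Z$ and $\alpha\in Z$, put $e=v_\alpha\rho_\alpha$. By \eqref{retr},
\[(1-e)v_\alpha=v_\alpha\sigma_{\alpha\alpha}u_\alpha\qquad\text{and}\qquad ev_\beta=-v_\alpha\sigma_{\alpha\beta}u_\beta\ \text{ for }\beta\in Z\setminus\{\alpha\}.\]
So $e$ satisfies \eqref{crt} for the ideals $L(g_\beta)$.
\end{proof}

\section{Independent pieces of pure embeddings}

We show that a system of pure embeddings between $\cS$-sums can be cut into independent pieces of size at most $\cind(\cS)$. All the positive results of the paper rest on this.

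\subsection{Local character}
The first lemma says that deleting finitely many summands from the target of a pure embedding spoils purity on only a few summands of the source.

\begin{lemma}\label{local}
Let $f:A=\bigoplus_{i\in I}A_i\to B=\bigoplus_{j\in J}B_j$ be a pure embedding between $\cS$-sums and let $J_0\subseteq J$ be finite. Assume that no $B_j$ with $j\in J_0$ carries a coindependent family of size $\kappa^+$. Then there is $I_0\subseteq I$ with $|I_0|\le\kappa$ such that
\[\pi_{J\setminus J_0}f\rest A(I\setminus I_0):A(I\setminus I_0)\to B(J\setminus J_0)\]
is a pure embedding.
\end{lemma}
\begin{proof}
We can delete the elements of $J_0$ one at a time, so assume that $J_0=\{j\}$. Let $f'=\pi_{J\setminus\{j\}}f$. By Zorn's Lemma, there is a maximal family $(I_\alpha)_{\alpha\in\Lambda}$ of pairwise disjoint finite subsets of $I$ such that no $f'\rest A(I_\alpha)$ splits. Let $I_0$ be the union of this family. By maximality and Lemma \ref{finite}, $f'\rest A(I\setminus I_0)$ is a pure embedding. It remains to show that $|\Lambda|\le\kappa$.

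Let $X_\alpha=A(I_\alpha)$ and let $Y_\alpha$ be a finite subsum of $B(J\setminus\{j\})$ containing $f'[X_\alpha]$. Let $u_\alpha:X_\alpha\to Y_\alpha$ be induced by $f'$, and let $v_\alpha:X_\alpha\to B_j$ be induced by $\pi_{\{j\}}f$. Since $Y_\alpha$ is a direct summand of $B(J\setminus\{j\})$, the map $u_\alpha$ does not split.

Form the external direct sum of the modules $Y_\alpha$ and consider
\[\bigoplus_{\alpha\in\Lambda}X_\alpha\longrightarrow B_j\oplus\bigoplus_{\alpha\in\Lambda}Y_\alpha\longrightarrow B,\]
where the first map is as in Lemma \ref{star}(2) and the second is the sum of the inclusions. The composition is the pure embedding $f\rest A(I_0)$, so the first map is a pure embedding. By Lemma \ref{star}(2), $B_j$ carries a coindependent family indexed by $\Lambda$. Hence $|\Lambda|\le\kappa$.
\end{proof}

As a first application, we show that $\cind(R)$ is the cardinal described in the introduction.

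\begin{cor}\label{ideals}
$\cind(R)\le\kappa$ if and only if every coindependent family of finitely generated right ideals of $R$ has size at most $\kappa$.
\end{cor}
\begin{proof}
Evaluation at $1$ is an anti-isomorphism from $\End({}_RR)$ to $R$. If $E$ is a direct summand of $R^n$ and $g:R\to E$ sends $1$ to $(a_1,\dots,a_n)$, then $L(g)$ corresponds to $a_1R+\dots+a_nR$. So, for $\cS=\fproj$, coindependent families on ${}_RR$ amount to coindependent families of finitely generated right ideals. This gives the forward direction.

Assume now that ${}_RR$ carries no coindependent family of size $\kappa^+$, and suppose that some $F\in\fproj$ carries such a family $(g_\alpha)_{\alpha\in\Lambda}$. Composing $\gamma_\Lambda$ with a split embedding of $F$ into some $R^n$, we get a pure embedding
\[F^{(\Lambda)}\to R^n\oplus\bigoplus_{\alpha\in\Lambda}E_\alpha.\]
Apply Lemma \ref{local} to delete the $n$ copies of $R$. We find that $g_\alpha$ splits for all but at most $\kappa$ many $\alpha$, which is a contradiction.
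\end{proof}

\subsection{The decomposition}
A \emph{pure system} is a direct system $(A^d,f_{ed}:A^d\to A^e)$ over a directed set $D$ in which every $A^d=\bigoplus_{i\in I_d}A^d_i$ is an $\cS$-sum and every $f_{ed}$ is a pure embedding. We take the sets $I_d$ to be pairwise disjoint and call their union $\Omega$ the \emph{index set} of the system.

\begin{defin}\label{adm}
A subset $Z\subseteq\Omega$ is \emph{admissible} if for all $d\le e$ in $D$:
\begin{enumerate}
\item $f_{ed}[A^d(Z)]\subseteq A^e(Z)$, and
\item the induced map $A^d/A^d(Z)\to A^e/A^e(Z)$ is a pure embedding.
\end{enumerate}
\end{defin}

\begin{remark}
Assume (1). By Fact \ref{purity}(3), condition (2) says that the canonical map from the pushout of $A^d\leftarrow A^d(Z)\to A^e(Z)$ to $A^e$ is a pure embedding. This is the notion of an independent square used in \cite[2.2]{lrv} and \cite[\S 3]{mr}. The next lemma is a decomposition of the same kind as \cite[4.6]{mr}. It treats a whole system of embeddings at once, and its bound does not depend on $\card(R)$.
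\end{remark}

\begin{lemma}\label{deco}
Assume that $\cind(\cS)\le\kappa$. For every pure system with $|D|\le\kappa$ there is an increasing continuous chain $(Z_\xi)_{\xi\le\tau}$ of admissible sets such that:
\begin{enumerate}
\item $Z_0=\emptyset$ and $Z_\tau=\Omega$.
\item $|Z_{\xi+1}\setminus Z_\xi|\le\kappa$ for every $\xi<\tau$.
\item For all $\xi<\tau$ and $d\le e$, the induced map $A^d(Z_{\xi+1})/A^d(Z_\xi)\to A^e(Z_{\xi+1})/A^e(Z_\xi)$ is a pure embedding.
\end{enumerate}
\end{lemma}
\begin{proof}
We first produce a single piece.

\underline{Claim}: If a pure system over $D$ has a nonempty index set, then it has a nonempty admissible set of size at most $\kappa$.

\underline{Proof of Claim}: For $d\le e$ and a finite $J_0\subseteq I_e$, let $c(d,e,J_0)\subseteq I_d$ be the set given by Lemma \ref{local} for $f_{ed}$ and $J_0$. It has size at most $\kappa$. For $i\in I_d$, let $s(d,e,i)\subseteq I_e$ be a finite set with $f_{ed}[A^d_i]\subseteq A^e(s(d,e,i))$. Starting from one point and closing off in $\omega$ steps, we get a nonempty $Z\subseteq\Omega$ of size at most $\kappa$ such that, for all $d\le e$,
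\[s(d,e,i)\subseteq Z\ \text{ for } i\in Z\cap I_d,\qquad c(d,e,J_0)\subseteq Z\ \text{ for finite } J_0\subseteq Z\cap I_e.\]
The first inclusion gives Definition \ref{adm}(1).

The map in Definition \ref{adm}(2) can be identified with $\pi_{I_e\setminus Z}f_{ed}\rest A^d(I_d\setminus Z)$. By Lemma \ref{finite}, it suffices to show that its restriction to $A^d(I')$ splits for each finite $I'\subseteq I_d\setminus Z$. Choose a finite $J'\subseteq I_e$ with $f_{ed}[A^d(I')]\subseteq A^e(J')$, and let $J_0=J'\cap Z$. As $I'$ is disjoint from $c(d,e,J_0)$, the map $\pi_{I_e\setminus J_0}f_{ed}\rest A^d(I')$ splits. By the choice of $J_0$, this map takes the same values as $\pi_{I_e\setminus Z}f_{ed}\rest A^d(I')$. So the latter splits too, and the Claim is proved.

We build the chain by recursion, starting from $Z_0=\emptyset$. At limit stages we take unions. They are admissible because direct limits of pure embeddings are pure embeddings.

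Suppose that $Z_\xi\ne\Omega$. Since $Z_\xi$ is admissible, the quotients $A^d/A^d(Z_\xi)$ form a pure system with index set $\Omega\setminus Z_\xi$. The Claim gives a nonempty set $Z$ of size at most $\kappa$ that is admissible for this quotient system. Then $Z_{\xi+1}=Z_\xi\cup Z$ is admissible for the original system. The recursion stops when it reaches $\Omega$.

Finally, the map in (3), followed by the inclusion into $A^e/A^e(Z_\xi)$, is the restriction of the pure embedding $A^d/A^d(Z_\xi)\to A^e/A^e(Z_\xi)$ to a direct summand. So (3) follows from Fact \ref{purity}(2).
\end{proof}

\section{A Baer-like criterion for embeddings of projective modules}

In this section $\cS=\fproj$. We apply the decomposition to a single embedding and show that the resulting bound cannot be improved.

Let $\cF$ be the class of flat modules of projective dimension at most one, and let $\cF_\kappa$ be the class of its $\kappa$-presented members. By Fact \ref{purity}(5) and Remark \ref{swindle}, $\cF$ consists of the cokernels of pure embeddings between projective modules, or equivalently between free modules. Likewise, $\cF_\kappa$ consists of the cokernels of pure embeddings between free modules of rank at most $\kappa$.

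A module $C$ is \emph{injective with respect to} an embedding $A\subseteq B$ if every homomorphism $A\to C$ extends to $B$. When $B$ is projective, this is equivalent to $\Ext^1(B/A,C)=0$.

For a right ideal $K=a_1R+\dots+a_nR$ and a module $N$, we write $KN$ for the subgroup $a_1N+\dots+a_nN$. The following lemma provides the module that witnesses optimality.

\begin{lemma}\label{witness}
If $\cind(R)>\kappa$, then some $N\in\cF$ is not a direct summand of a module filtered by $\cF_\kappa$.
\end{lemma}
\begin{proof}
By Corollary \ref{ideals}, there is a coindependent family of right ideals $K_\alpha=\sum_{i<n_\alpha}a_{\alpha i}R$ indexed by $\kappa^+$. For $Z\subseteq\kappa^+$, let $N_Z$ be the module with generators $x_Z$ and $y_{\alpha i}$ ($\alpha\in Z$, $i<n_\alpha$) and relations
\[x_Z+\sum_{i<n_\alpha}a_{\alpha i}y_{\alpha i}=0\qquad(\alpha\in Z).\]
For $Z\subseteq Z'$ there is an obvious map $N_Z\to N_{Z'}$ sending $x_Z$ to $x_{Z'}$. The module $N_Z$ is the cokernel of the map $\gamma_Z$ of Lemma \ref{star}(1), where $g_\alpha:R\to R^{n_\alpha}$ sends $1$ to $(a_{\alpha i})_i$. Hence $N_Z\in\cF$. Let $N=N_{\kappa^+}$ and $x=x_{\kappa^+}$. Note that $x\in K_\beta N$ for every $\beta<\kappa^+$.

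\underline{Claim}: If $\beta\in\kappa^+\setminus Z$, then $x_Z\notin K_\beta N_Z$.

\underline{Proof of Claim}: As $N_Z$ is the direct limit of the modules $N_{Z'}$ for finite $Z'\subseteq Z$, we may assume that $Z$ is finite. By \eqref{crt}, there is $e\in R$ such that $1-e\in K_\beta$ and $e=\sum_i a_{\alpha i}r_{\alpha i}$ for all $\alpha\in Z$ and suitable $r_{\alpha i}\in R$. The assignment $x_Z\mapsto e$, $y_{\alpha i}\mapsto-r_{\alpha i}$ defines a homomorphism $N_Z\to R$. If $x_Z\in K_\beta N_Z$, then $e\in K_\beta$ and so $1\in K_\beta$. This contradiction proves the Claim.

Suppose that $N$ is a direct summand of a module $T$ filtered by $\cF_\kappa$. By Fact \ref{filt}(4), $x$ lies in a $\kappa$-presented submodule $T'$ of $T$ such that $T/T'$ is flat. Then $T'$ is pure in $T$, so $x\in K_\beta T'$ for every $\beta<\kappa^+$.

The projection $T\to N$ restricts to a map $T'\to N$ fixing $x$. The module $N$ is the $\kappa^+$-directed limit of the modules $N_Z$ with $|Z|\le\kappa$, and $T'$ is $\kappa$-presented. So this map factors through some such $N_Z$. After enlarging $Z$, we may assume that the map $T'\to N_Z$ sends $x$ to $x_Z$. Then $x_Z\in K_\beta N_Z$ for every $\beta<\kappa^+$, which contradicts the Claim.
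\end{proof}

\begin{theorem}\label{baer}
For every ring $R$ and every infinite cardinal $\kappa$ the conditions below are equivalent.
\begin{enumerate}
\item $\cind(R)\le\kappa$.
\item Every flat module of projective dimension at most one is filtered by $\kappa$-presented flat modules of projective dimension at most one.
\item Every module that is injective with respect to the pure embeddings between free modules of rank at most $\kappa$ is injective with respect to all pure embeddings between projective modules.
\end{enumerate}
\end{theorem}
\begin{proof}
By the discussion at the start of the section, (3) says that $\cF_\kappa^\perp=\cF^\perp$.

(1) $\Rightarrow$ (2): Write $N\in\cF$ as $B/A$, where $A$ is pure in $B$ and both are free. Decompose $A$ and $B$ into copies of $R$, and apply Lemma \ref{deco} to the pure system given by the inclusion $A\subseteq B$. The submodules $N_\xi=(B(Z_\xi)+A)/A$ form a continuous chain from $0$ to $N$. Admissibility gives $A\cap B(Z_{\xi+1})=A(Z_{\xi+1})$, so
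\[N_{\xi+1}/N_\xi\cong B(Z_{\xi+1})/\bigl(B(Z_\xi)+A(Z_{\xi+1})\bigr).\]
This is the cokernel of $A(Z_{\xi+1})/A(Z_\xi)\to B(Z_{\xi+1})/B(Z_\xi)$, which is a pure embedding between free modules of rank at most $\kappa$. Hence $N_{\xi+1}/N_\xi\in\cF_\kappa$.

(2) $\Rightarrow$ (3): This is Fact \ref{filt}(1).

(3) $\Rightarrow$ (1): The class $\cF_\kappa$ contains $R$ and has a set of representatives. By (3) and Fact \ref{filt}(3), every member of $\cF$ is a direct summand of a module filtered by $\cF_\kappa$. Now apply Lemma \ref{witness}.
\end{proof}

Recall that $C$ is \emph{cotorsion} if $\Ext^1(N,C)=0$ for all flat $N$.

\begin{cor}
Assume that every flat module has projective dimension at most one, as happens when $R$ is left hereditary. Then $\cind(R)$ is the least infinite cardinal $\kappa$ such that being cotorsion can be tested on $\kappa$-presented flat modules.
\end{cor}

\begin{remark}
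The restriction on the projective dimension in Theorem \ref{baer}(2) is needed. Let $R$ be a valuation domain whose field of fractions $Q$ is not countably generated. Then $\cind(R)=\aleph_0$, because $R$ is local. But $Q$ is flat and has no pure submodules other than $0$ and $Q$, so it is not filtered by countably presented flat modules.
\end{remark}

\section{Unions of pure chains}

We now apply the decomposition to chains, construct the counterexample, and put the two together.

\subsection{The structure of pure unions}
Part (1) of the next lemma is Pontryagin's argument, and part (2) is the usual induction on $\aleph_n$ as in \cite{os}.

\begin{lemma}\label{small}
Let $Q$ be the union of a directed family of at most $\aleph_n$ pure submodules that belong to $\cS$, where $n<\omega$.
\begin{enumerate}
\item If $n=0$, then $Q$ is a direct sum of members of $\cS$.
\item If $\cS=\fproj$, then $\pd Q\le n$.
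\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a cofinal chain $F_0\subseteq F_1\subseteq\cdots$ in the family. By Lemma \ref{finite}, $F_{k+1}=F_k\oplus C_k$ for some $C_k$, which lies in $\cS$. Then $Q=F_0\oplus\bigoplus_{k<\omega}C_k$.

(2) We use induction on $n$, the case $n=0$ being (1). Let $n>0$. Enumerate the family in type $\omega_n$, with repetitions if necessary, and close the initial segments under a fixed choice of upper bounds for pairs. This gives a continuous chain of directed subfamilies of size at most $\aleph_{n-1}$ that exhausts the family. By induction, their unions have projective dimension at most $n-1$. Hence $Q$ is filtered by modules of projective dimension at most $n$, and Fact \ref{filt}(2) applies.
\end{proof}

\begin{lemma}\label{union}
Assume that $\cind(\cS)\le\kappa$. Let $M$ be the union of a directed family of at most $\kappa$ pure submodules that belong to $\Add\cS$. Then there are an $\cS$-sum $L$ and an increasing continuous chain $(M_\xi)_{\xi\le\tau}$ from $0$ to $M\oplus L$ such that, for each $\xi<\tau$:
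\begin{enumerate}
\item $M_\xi$ is pure in $M_{\xi+1}$.
\item $M_{\xi+1}/M_\xi$ is the union of a directed family of at most $\kappa$ pure submodules that belong to $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(P_d)_{d\in D}$ be the given family, ordered by inclusion. By Remark \ref{swindle}, there is an $\cS$-sum $L$ such that every $A^d=P_d\oplus L$ can be decomposed as an $\cS$-sum. With the inclusion maps, the modules $A^d$ form a pure system with union $M\oplus L$. Let $(Z_\xi)_{\xi\le\tau}$ be given by Lemma \ref{deco}, and put $M_\xi=\bigcup_{d\in D}A^d(Z_\xi)$. This is a continuous chain of submodules from $0$ to $M\oplus L$.

The sequence $0\to M_\xi\to M_{\xi+1}\to M_{\xi+1}/M_\xi\to0$ is the direct limit of the split exact sequences
\[0\to A^d(Z_\xi)\to A^d(Z_{\xi+1})\to Q^d\to0,\qquad Q^d=A^d(Z_{\xi+1})/A^d(Z_\xi).\]
This gives (1). By Lemma \ref{deco}, each $Q^d$ is an $\cS$-sum with at most $\kappa$ summands, and the maps $Q^d\to Q^e$ are pure embeddings. So each $Q^d$ is a pure submodule of $M_{\xi+1}/M_\xi$. The finite subsums of the modules $Q^d$ are finitely generated, so any two of them lie in a third. They form the family required in (2).
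\end{proof}

Osofsky \cite{os} showed that a directed union of $\aleph_n$ submodules of projective dimension at most $d$ has projective dimension at most $d+n+1$. For pure submodules we gain one.

\begin{theorem}\label{dim}
Let $d,n<\omega$ and assume that $\cind(R)\le\aleph_n$. If $M$ is the union of a directed family of at most $\aleph_n$ pure submodules of projective dimension at most $d$, then $\pd M\le d+n$.
\end{theorem}
\begin{proof}
Suppose first that $d=0$. By Lemmas \ref{union} and \ref{small}(2), $M$ is a direct summand of a module filtered by modules of projective dimension at most $n$. So $\pd M\le n$ by Fact \ref{filt}(2).

For the general case, let $\Syz(N)$ be the kernel of the canonical map onto $N$ from the free module on the underlying set of $N$. This defines a (non-additive) functor that commutes with direct limits. Like any functor, it preserves maps with a left inverse. By Fact \ref{purity}(1), it therefore preserves pure embeddings. Consequently $\Syz^d(M)$ is the union of a directed family of at most $\aleph_n$ pure submodules, each of which is projective. By the first case $\pd\Syz^d(M)\le n$, so $\pd M\le d+n$.
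\end{proof}

\subsection{A chain with a non-projective union}
For $\cS=\fproj$ over a Pr\"ufer domain of finite character, the conclusion of the next lemma is due to Braun and Trlifaj \cite{bt}. The counting argument at the end of the proof is the one showing that the graph $K_{\omega,\omega_1}$ has uncountable colouring number (see \cite{eh}).

\begin{lemma}\label{counter}
If $\cind(\cS)>\aleph_0$, then there is a countable pure chain of modules in $\Add\cS$ whose union is $\aleph_1$-presented and not pure-projective.
\end{lemma}
\begin{proof}
Fix $F\in\cS$ and a coindependent family $(g_{n,\alpha}:F\to E_{n,\alpha})$ indexed by $(n,\alpha)\in\omega\times\omega_1$. Let $X_{n,\alpha}$, $U_n$ and $V_\alpha$ be copies of $F$, and put
\[A=\bigoplus_{n,\alpha}X_{n,\alpha},\qquad B=\bigoplus_{n}U_n\oplus\bigoplus_{\alpha}V_\alpha\oplus\bigoplus_{n,\alpha}E_{n,\alpha}.\]
Define $\theta:A\to B$ by
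\[\theta(x)=(x,x,g_{n,\alpha}(x))\in U_n\oplus V_\alpha\oplus E_{n,\alpha}\qquad\text{for }x\in X_{n,\alpha}.\]
For $m<\omega$, let $A_m$ be the sum of the $X_{n,\alpha}$ with $n<m$. Let $B_m$ be the sum of all the $V_\alpha$ together with the $U_n$ and $E_{n,\alpha}$ with $n<m$. Then $\theta$ restricts to a map $\theta_m:A_m\to B_m$. Put
\[M=B/\theta[A],\qquad M_m=(B_m+\theta[A])/\theta[A].\]
The module $M$ is $\aleph_1$-presented, and it is the union of the increasing chain $(M_m)_{m<\omega}$.

\underline{Claim 1}: Every $\theta_m$ splits, and $\theta$ is a pure embedding.

\underline{Proof of Claim}: Follow $\theta_m$ by the projection that kills the modules $U_n$. The result is the direct sum, over $\alpha<\omega_1$, of the maps
\[\bigoplus_{n<m}X_{n,\alpha}\to V_\alpha\oplus\bigoplus_{n<m}E_{n,\alpha}.\]
Each of these is a map $\gamma_Z$ with $Z$ finite, so it splits by Lemma \ref{star}(1). Hence $\theta_m$ splits. The map $\theta$ is the direct limit of the maps $\theta_m$, so it is a pure embedding.

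\underline{Claim 2}: Every $M_m$ belongs to $\Add\cS$ and is pure in $M$.

\underline{Proof of Claim}: The map $A/A_m\to B/B_m$ induced by $\theta$ is the direct sum, over $n\ge m$, of the maps
\[\bigoplus_{\alpha<\omega_1}X_{n,\alpha}\to U_n\oplus\bigoplus_{\alpha<\omega_1}E_{n,\alpha}.\]
So it is a pure embedding by Lemma \ref{star}(1). Its injectivity gives $\theta[A]\cap B_m=\theta[A_m]$. Thus $M_m\cong B_m/\theta[A_m]$, which is in $\Add\cS$ by Claim 1. Its purity says that $(B_m+\theta[A])/B_m$ is pure in $B/B_m$. As $B_m$ is a direct summand of $B$, Fact \ref{purity}(3) shows that $B_m+\theta[A]$ is pure in $B$, and then that $M_m$ is pure in $M$.

\underline{Claim 3}: $M$ is not pure-projective.

\underline{Proof of Claim}: Suppose that it is. By Claim 1, $\theta$ then has a left inverse $r:B\to A$. As $F$ is finitely generated, there are finite sets $S_n,T_\alpha\subseteq\omega\times\omega_1$ with $r[U_n]\subseteq A(S_n)$ and $r[V_\alpha]\subseteq A(T_\alpha)$. The set $\bigcup_{n<\omega}S_n$ is countable, so we can choose $\alpha<\omega_1$ that is not the second coordinate of any of its elements. Then we choose $n<\omega$ with $(n,\alpha)\notin T_\alpha$.

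Let $p:A\to X_{n,\alpha}$ be the projection. The map $pr$ vanishes on $U_n$ and on $V_\alpha$. So for $x\in X_{n,\alpha}$ we have
\[x=pr\theta(x)=pr(g_{n,\alpha}(x)).\]
Hence $g_{n,\alpha}$ splits, contrary to the definition of a coindependent family.
\end{proof}

\subsection{Main equivalence}
We state the result for an arbitrary class $\cS$ and then for projective modules.

\begin{theorem}\label{general}
Let $\cS$ satisfy Hypothesis \ref{hyp}. The class $\Add\cS$ is closed under unions of countable pure chains if and only if $\cind(\cS)=\aleph_0$.
\end{theorem}
\begin{proof}
$\Rightarrow$: The modules in $\Add\cS$ are pure-projective, so this follows from Lemma \ref{counter}.

$\Leftarrow$: Let $M$ be the union of a countable pure chain in $\Add\cS$. Let $L$ and $(M_\xi)_{\xi\le\tau}$ be given by Lemma \ref{union} with $\kappa=\aleph_0$. By Lemma \ref{small}(1), each $M_{\xi+1}/M_\xi$ is a direct sum of members of $\cS$. As $M_\xi$ is pure in $M_{\xi+1}$, it is a direct summand of $M_{\xi+1}$. By continuity of the chain,
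\[M\oplus L\cong\bigoplus_{\xi<\tau}M_{\xi+1}/M_\xi.\]
Hence $M\in\Add\cS$.
\end{proof}

\begin{theorem}\label{main}
For every ring $R$ the conditions below are equivalent.
\begin{enumerate}
\item $R$ satisfies Condition (P).
\item Every coindependent family of finitely generated right ideals of $R$ is countable.
\item Every flat module of projective dimension at most one is filtered by countably presented flat modules.
\item For every $d<\omega$, the union of a countable pure chain of modules of projective dimension at most $d$ has projective dimension at most $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{ideals}, (2) means that $\cind(R)=\aleph_0$. So (1) $\Leftrightarrow$ (2) is Theorem \ref{general} for $\cS=\fproj$. Countably presented flat modules have projective dimension at most one (see \cite[2.23]{gt}), so (2) $\Leftrightarrow$ (3) is Theorem \ref{baer} for $\kappa=\aleph_0$. Finally, (2) $\Rightarrow$ (4) is Theorem \ref{dim} for $n=0$, and (1) is the case $d=0$ of (4).
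\end{proof}

\subsection{Condition (P) for some classes of rings}
We begin with commutative rings.

\begin{cor}\label{comm}
A commutative ring satisfies Condition (P) if and only if every family of pairwise comaximal proper finitely generated ideals is countable. In particular, if $R$ is a commutative noetherian ring or a domain of finite character, then $R$ satisfies Condition (P) if and only if it has at most countably many maximal ideals.
\end{cor}
\begin{proof}
By the Chinese Remainder Theorem, proper ideals are coindependent if and only if they are pairwise comaximal. This gives the first statement.

A family of pairwise comaximal proper ideals has at most as many members as there are maximal ideals. For the converse, it is enough to find for each maximal ideal $\mm$ a finitely generated ideal contained in $\mm$ and in no other maximal ideal. If $R$ is noetherian, take $\mm$ itself. If $R$ is a domain of finite character and not a field, take $0\ne a\in\mm$. By prime avoidance, there is $b\in\mm$ outside the finitely many other maximal ideals containing $a$. The ideal $(a,b)$ is as required.
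\end{proof}

\begin{cor}\label{reg}
A von Neumann regular ring satisfies Condition (P) if and only if it contains no uncountable direct sum of nonzero left ideals.
\end{cor}
\begin{proof}
Over a regular ring, taking left annihilators is an anti-isomorphism from the lattice of finitely generated right ideals to the lattice of finitely generated left ideals (see \cite[Chapter 2]{good}). It matches coindependent families with independent families of nonzero left ideals. Every nonzero left ideal contains a nonzero principal one, so the result follows from Theorem \ref{main}.
\end{proof}

\begin{example}\label{examples}
Let $k$ be a field.
\begin{enumerate}
\item The ring $k^\omega$ satisfies Condition (P) by Corollary \ref{reg}, although it is uncountable and has uncountably many maximal ideals. Its quotient $k^\omega/k^{(\omega)}$ does not, because an uncountable almost disjoint family of infinite subsets of $\omega$ gives uncountably many nonzero orthogonal idempotents.
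\item Let $R=\End_k(V)$, where $V$ has countably infinite dimension. For $v\in V$ and $\varphi\in V^*$, write $v\otimes\varphi$ for the operator $w\mapsto\varphi(w)v$. As $\varphi$ runs over a basis of $V^*$, the left ideals $V\otimes\varphi$ form an uncountable direct sum. On the other hand, every nonzero right ideal contains $v\otimes V^*$ for some $v\ne0$, and independent right ideals give linearly independent vectors. So every direct sum of nonzero right ideals is countable. Hence Condition (P) fails for left $R$-modules and holds for right $R$-modules.
\item Let $R$ be a $k$-algebra and $r\in R$. By Lagrange interpolation, the proper right ideals of the form $(r-\lambda)R$ with $\lambda\in k$ satisfy \eqref{crt}. So if $k$ is uncountable, Condition (P) fails for Weyl algebras and for enveloping algebras of nonzero Lie algebras over $k$.
\end{enumerate}
\end{example}

\subsection{Pure-projective modules}
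We say that $R$ satisfies \emph{Condition (PP)} if the union of every countable pure chain of pure-projective modules is pure-projective. By Theorem \ref{general}, this is equivalent to $\cind(\fmod)=\aleph_0$. Since $\cind(R)\le\cind(\fmod)$, Condition (PP) implies Condition (P).

\begin{fact}[{\cite[3.3]{fh}}]\label{semilocal}
A finitely presented module over a semilocal ring has a semilocal endomorphism ring.
\end{fact}

Part (1) of the next corollary is the theorem of Braun and Trlifaj \cite{bt}.

\begin{cor}\label{pp}
Condition (PP) holds for:
\begin{enumerate}
\item countable rings,
\item semilocal rings,
\item commutative rings with at most countably many maximal ideals, and
\item commutative coherent rings that satisfy Condition (P).
\end{enumerate}
\end{cor}
\begin{proof}
Let $F$ be finitely presented, let $H=\End(F)$, and let $(g_\alpha:F\to E_\alpha)_{\alpha\in\Lambda}$ be a coindependent family on $F$. Write $L_\alpha=L(g_\alpha)$. In each case we show that $\Lambda$ is countable.

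(1) This is Remark \ref{bound}.

(2) By Fact \ref{semilocal}, $H$ is semilocal. Let $J$ be its Jacobson radical. The left ideals $L_\alpha+J$ are proper, so they are coindependent. Hence $|\Lambda|$ is at most the length of $H/J$, which is finite.

(3) For each $\alpha$, choose a maximal ideal $\mm_\alpha$ of $R$ at which the localization of $H/L_\alpha$ is nonzero. Fix a maximal ideal $\mm$. The left ideals $(L_\alpha)_\mm$ with $\mm_\alpha=\mm$ are coindependent in $H_\mm\cong\End_{R_\mm}(F_\mm)$. This ring is semilocal by Fact \ref{semilocal}. As in (2), there are only finitely many such $\alpha$. So $\Lambda$ is countable.

(4) By coherence, $H$ and the modules $\Hom(E_\alpha,F)$ are finitely presented over $R$. So each $L_\alpha$ is a finitely generated $R$-submodule of $H$. Pulling back along a surjection $R^n\to H$, we get a coindependent family of finitely generated submodules $K_\alpha$ of $R^n$. Let $g'_\alpha:R^n\to R^{m_\alpha}$ be given by a matrix whose rows generate $K_\alpha$. Then $L(g'_\alpha)$ consists of the $n\times n$ matrices all of whose rows lie in $K_\alpha$. Hence $(g'_\alpha)_{\alpha\in\Lambda}$ is a coindependent family on $R^n$ in $\fproj$, and $|\Lambda|\le\cind(R)=\aleph_0$.
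\end{proof}

In particular, the criterion of Corollary \ref{comm} also decides Condition (PP) for Pr\"ufer domains and for commutative noetherian rings. Coherence cannot be dropped from (4).

\begin{example}
Let $B$ be the countable atomless Boolean ring, which has $2^{\aleph_0}$ maximal ideals. Let $N=\bigoplus_\mm B/\mm$, the sum being over all of them, and let $R=B\ltimes N$ be the trivial extension. As $N^2=0$, pairwise comaximal proper finitely generated ideals of $R$ have distinct finitely generated images in $B$. So $R$ satisfies Condition (P).

Let $x_\mm\in N$ be the nonzero element of the summand $B/\mm$, and let $g_\mm:R\to R/Rx_\mm$ be the projection. Then $L(g_\mm)$ corresponds to the annihilator of $x_\mm$, which is the maximal ideal $\mm\ltimes N$. So the maps $g_\mm$ form an uncountable coindependent family on $R$ in $\fmod$, and Condition (PP) fails.
\end{example}

For uncountable directed unions, we have obtained only a sufficient condition. When $n\ge1$, the hypothesis $\cind(R)\le\aleph_n$ of Theorem \ref{dim} is not necessary, since the conclusion holds over every left hereditary ring.

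\begin{question}
Let $n\ge1$. Over which rings does every directed union of $\aleph_n$ pure submodules, each of them projective, have projective dimension at most $n$?
\end{question}

\end{document}
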